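# Sound and Unsound Bisimulations for the Higher-Order π-Calculus with Passivation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Piérard and Sumii on the higher-order π-calculus with passivation says that simple environmental bisimulations up to context are sound for reduction-closed barbed equivalence. We show that this theorem is false as stated, so it has no proof at full strength. We then give one short proof of two corrected statements. With the hypothesis unchanged, related processes simulate each other under all observers. With one additional clause, which is vacuous when environments contain no input, they are barbed equivalent. The proof lets the holes of a context hold running processes, and spawns each of them only for the duration of one transition.

## 1 Introduction

### 1.1 Background

A running program that can be frozen, sent elsewhere and duplicated is difficult to reason about. The higher-order π-calculus with passivation, HOπP [4], models this with located processes $a[P]$, whose contents can be output on $a$ at any moment. Its reference equivalence, reduction-closed barbed equivalence $\approx$ [1], quantifies over all observers, so one looks for bisimulations that imply it.

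Environmental bisimulations [7] record the terms that the observer has received. Piérard and Sumii [5] adapted them to HOπP by letting the observer spawn these terms inside locations. They require environments to be *simple*: the recorded terms contain no restriction and never use what they receive. Their main result is the following, in notation recalled in Section 3.

**Claim** ([5, Theorem 1]). *If $P\mathrel{\mathcal Y^-_{\emptyset;\mathit{fn}(P,Q)}}Q$ for a simple environmental bisimulation up to context $\mathcal Y$, then $P\approx Q$.*

Later theories avoid or treat the interaction between restriction and passivation in other settings, through name creation [6] or symbolic transitions [2].

### 1.2 Our contribution

Our aim was a simpler proof of the Claim. **The Claim is false** (Example 1), and so is the equivalence asserted in [5, Example 2]. We know of no earlier refutation. In its place we prove Theorem 1, which has two parts.

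1. Under exactly the hypothesis of the Claim, $P$ and $Q$ are barbed similar in both directions.
2. If $\mathcal Y$ is moreover *local*, then $P\approx Q$. Locality means that an input by a spawned process can be answered by its own counterpart.

*Overview of the proof.* The route outlined in [5] shows that the closure of $\mathcal Y$ under contexts and erasure of $\mathit{run}$ is an environmental bisimulation. Erasure must then be carried through environments and through every clause. We prove only what barbed equivalence asks for, using contexts whose holes may hold running processes. Steps that consume a $\mathit{run}$ are then answered exactly, and erasure never enters an environment.

*Parallel composition.* When holes act, we spawn their contents in fresh locations, play the transition, and passivate them at once. This use of the spawning clause develops the idea behind that clause in [5]. The answer can be replayed in the real context, with one exception: the context sends a private name to a hole, and the other side answers from outside the hole.

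*Example.* The exception occurs for $\bar a\langle\ulcorner e\urcorner\rangle.!e$ and $\bar a\langle\ulcorner0\urcorner\rangle.!e$, an instance of a pair discussed in the introduction of [5]. The observer runs the received term in a location and sends a private name on $e$ from there. With the first process, the name can stay inside the location. With the second, it must leave. Duplicating the location reveals the difference.

That duplication detects the position of a restriction is known [4]. Remark 1 of [5] identifies this position as the obstacle to soundness, but takes simplicity to remove it.

### 1.3 Overview of the paper

Section 2 fixes the calculus. Section 3 proves the corrected theorem. Section 4 contains the counterexamples, which need only the definitions, and an application. Section 5 lists what remains open.

## 2 Higher-order π-calculus with passivation

### 2.1 Syntax

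We use the calculus of [5], writing $\ulcorner P\urcorner$ for quotation:

$$P,Q::=0\ \big|\ a(X).P\ \big|\ \bar a\langle M\rangle.P\ \big|\ (P\mid P)\ \big|\ a[P]\ \big|\ \nu a.P\ \big|\ {!P}\ \big|\ \mathit{run}(M)\qquad M,N::=X\ \big|\ \ulcorner P\urcorner$$

We write $\bar a.P$ for $\bar a\langle\ulcorner0\urcorner\rangle.P$, and $a.P$ for an input with an unused variable. A trailing $0$ is omitted. Related processes have no free variables. Bound names are subject to α-conversion, and those of an action are not free in its source.

### 2.2 Labelled transition system

The axioms are

$$a(X).P\xrightarrow{a(M)}P\{M/X\}\qquad \bar a\langle M\rangle.P\xrightarrow{\bar a\langle M\rangle}P\qquad a[P]\xrightarrow{\bar a\langle\ulcorner P\urcorner\rangle}0\qquad \mathit{run}(\ulcorner P\urcorner)\xrightarrow{\tau}P.$$

The third is *passivation*. The rules, with their symmetric versions, are as follows.

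- If $P\xrightarrow\alpha P'$, then $a[P]\xrightarrow\alpha a[P']$ (Transp). Also $P\mid Q\xrightarrow\alpha P'\mid Q$ if $\mathit{bn}(\alpha)\cap\mathit{fn}(Q)=\emptyset$ (Par), and $\nu c.P\xrightarrow\alpha\nu c.P'$ if $c$ does not occur in $\alpha$ (Guard).
- If ${!P}\mid P\xrightarrow\alpha P'$, then ${!P}\xrightarrow\alpha P'$ (Rep).
- If $P\xrightarrow{\nu\tilde b.\bar a\langle M\rangle}P'$, $c\neq a$ and $c\in\mathit{fn}(M)\setminus\tilde b$, then $\nu c.P\xrightarrow{\nu(\tilde b,c).\bar a\langle M\rangle}P'$ (Extr).
- If $P\xrightarrow{\nu\tilde b.\bar a\langle M\rangle}P'$, $Q\xrightarrow{a(M)}Q'$ and $\tilde b\cap\mathit{fn}(Q)=\emptyset$, then $P\mid Q\xrightarrow\tau\nu\tilde b.(P'\mid Q')$ (React).

An output is *free* if it binds no name. A $\tau$ transition, written $\to$, is either a *run step* or a *reaction*. Weak transitions are written $\Rightarrow$ and $\overset\alpha\Longrightarrow$, with $\overset\tau\Longrightarrow$ equal to $\Rightarrow$. The barb $P{\downarrow_\mu}$, for $\mu=a$ or $\bar a$, means that $P$ can input or output on $a$. Its weak form is $P{\Downarrow_\mu}$.

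Structural congruence $\equiv$ is generated by the commutative monoid laws for parallel composition and by

$${!P}\equiv{!P}\mid P,\qquad \nu a.0\equiv0,\qquad \nu a.\nu b.P\equiv\nu b.\nu a.P,\qquad \nu a.(P\mid Q)\equiv P\mid\nu a.Q\quad(a\notin\mathit{fn}(P)).$$

As usual, congruent processes have the same free names, and the same transitions up to $\equiv$ on targets and transmitted terms. We identify congruent processes and terms. This only enlarges the class of bisimulations considered below.

**Definition 1.** A relation $\mathcal R$ is a *barbed simulation* if $P\mathrel{\mathcal R}Q$ implies:

1. if $P\to P'$, then $Q\Rightarrow Q'$ with $P'\mathrel{\mathcal R}Q'$;
2. if $P{\downarrow_\mu}$, then $Q{\Downarrow_\mu}$;
3. $(P\mid R)\mathrel{\mathcal R}(Q\mid R)$ for every $R$.

The largest barbed simulation is $\lesssim$, and the largest symmetric one is $\approx$.

The paper [5] calls its definitions of $\equiv$ and $\approx$ standard and defers them to an online appendix, which we have not consulted. We have used the standard ones.

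## 3 Environmental bisimulations of HOπP

A *state* $(r,\mathcal E,P,Q)$ consists of a finite set of names, a relation on closed terms with finitely many free names, and two processes. The projections of $\mathcal E$ are $\mathcal E.1$ and $\mathcal E.2$. We write $\tilde A\mathrel{\mathcal E}\tilde B$ if every $(\ulcorner A_i\urcorner,\ulcorner B_i\urcorner)$ is in $\mathcal E$, and $\mathcal E+(\tilde A,\tilde B)$ for $\mathcal E$ with these pairs added.

A *context* is a process or term with holes $\square_i$ for processes. Filling holes never captures names. A context is *quoted* if holes occur only in the form $\ulcorner\square_i\urcorner$. Let

$$(\mathcal E;r)^\bullet=\{(C[\tilde A],C[\tilde B]):\ \mathit{fn}(C)\subseteq r,\ \tilde A\mathrel{\mathcal E}\tilde B\},$$

and define $(\mathcal E;r)^\star$ likewise with $C$ quoted. The latter is the union of the term and process context closures of [5].

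For a set of states $\mathcal X$ and $\circ\in\{\star,\bullet\}$, the set $\mathcal X^\circ$ consists of the states

$$\big(r,\ \mathcal E,\ \nu\tilde c.(P\mid C[\tilde A]),\ \nu\tilde d.(Q\mid C[\tilde B])\big)$$

such that:

- $(r',\mathcal E',P,Q)\in\mathcal X$, with $r\subseteq r'$ and $\mathcal E\subseteq(\mathcal E';r')^\circ$;
- $\mathit{fn}(C)\subseteq r'$, $\tilde A\mathrel{\mathcal E'}\tilde B$, and $C$ is quoted if $\circ=\star$;
- $\tilde c\cap\mathit{fn}(r,\mathcal E.1)=\tilde d\cap\mathit{fn}(r,\mathcal E.2)=\emptyset$.

We call $(r',\mathcal E',P\mid C[\tilde A],Q\mid C[\tilde B])$ the underlying *basic state*. The closure $\mathcal X^\star$ is that of [5], and $\mathcal X^\bullet$ is our auxiliary closure.

A *challenge* to $(r,\mathcal E,S,T)$ is a transition $S\xrightarrow\alpha S'$ as in the table below, with $a\in r$. It is *answered in $\mathcal X$* if $T\overset\beta\Longrightarrow T'$ and $(r,\mathcal E^+,S',T')\in\mathcal X$.

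| $\alpha$ | $\beta$ | $\mathcal E^+$ |
|---|---|---|
| $\tau$ | $\tau$ | $\mathcal E$ |
| $a(M)$, with a given $(M,N)\in(\mathcal E;r)^\star$ | $a(N)$ | $\mathcal E$ |
| $\nu\tilde b.\bar a\langle M\rangle$, with $\tilde b\cap\mathit{fn}(r,\mathcal E.1)=\emptyset$ | some $\nu\tilde d.\bar a\langle N\rangle$, with $\tilde d\cap\mathit{fn}(r,\mathcal E.2)=\emptyset$ | $\mathcal E\cup\{(M,N)\}$ |

A *move* is a challenge that extrudes no name.

**Definition 2** ([5]). A set $\mathcal Y$ is an *environmental bisimulation up to context* if, for every $(r,\mathcal E,P,Q)\in\mathcal Y$:

1. every challenge is answered in $\mathcal Y^\star$, and likewise with left and right exchanged;
2. (spawning) if $A\mathrel{\mathcal E}B$ and $l\in r$, then $(r,\mathcal E,P\mid l[A],Q\mid l[B])\in\mathcal Y^\star$;
3. (fresh names) if $n\notin\mathit{fn}(\mathcal E,P,Q)$, then $(r\cup\{n\},\mathcal E,P,Q)\in\mathcal Y$.

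A process is *simple* if it contains no restriction and no input whose variable is used. The set $\mathcal Y$ is simple if all processes in its environments are.

Write $P\le P_0$ if $P$ results from $P_0$ by replacing some subprocesses $\mathit{run}(\ulcorner R\urcorner)$ with $R$. Then $P\mathrel{\mathcal Y^-_{\emptyset;r}}Q$ means that $P\le P_0$ and $Q\le Q_0$ for some $(r,\emptyset,P_0,Q_0)\in\mathcal Y^\star$.

A simple process extrudes nothing, stays simple, and gains no free name. We write its inputs as $A\xrightarrow aA'$, since the term received is irrelevant.

A *team* is a tuple $(Q;\tilde B)$ with $\tilde B$ simple. In a transition of a team, either one member acts or two members react. In a reaction, any names extruded by $Q$ are restricted again around its residual.

**Definition 3 (Locality).** A simple $\mathcal Y$ is *local* if the following holds, as does its mirror image. Whenever $(r,\mathcal E,P,Q)\in\mathcal Y$, $A\mathrel{\mathcal E}B$, $a\in r$ and $A\xrightarrow aA'$, there is a team transition $(Q;B)\overset{a}\Longrightarrow(Q';B')$ whose input is performed by the second member, such that $(r,\mathcal E+(A',B'),P,Q')\in\mathcal Y^\star$.

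Fix a simple environmental bisimulation up to context $\mathcal Y$. We may assume it closed under permutations of names, because the union of its permuted copies satisfies the same definitions.

### Two facts about the calculus

Write $S\rightarrowtail S'$ for zero or more run steps followed by one reaction. Call a relation $\lhd$ *strict* if $S\lhd T$ implies:

- $\mathit{fn}(S)=\mathit{fn}(T)$, $S\mid R\lhd T\mid R$ and $\nu a.S\lhd\nu a.T$;
- if $S\rightarrowtail S'$, then $T\rightarrowtail T'$ with $S'\lhd T'$;
- every barb that $S$ shows after run steps, $T$ also shows after run steps.

Strictness is preserved by union and composition, so the largest strict relation $\sqsubseteq$ is a preorder.

Let $\mathrm{er}(P)$ be $P$ with every $\mathit{run}(\ulcorner R\urcorner)$ erased to $R$, at all depths. Put $P\simeq Q$ if $\mathrm{er}(P)\equiv\mathrm{er}(Q)$. This is a congruence, is closed under substitution, and contains $\le$ and all run steps.

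**Lemma 1 (Run-erasure).** *The relation $\simeq$ is strict. Hence $S\simeq T$ and $S\Rightarrow S'$ imply $T\Rightarrow T'\simeq S'$.*

*Proof.* Two inductions on derivations give the following, where labels and targets agree after erasure.

First, a transition of $P$ other than a run step is also a transition of $\mathrm{er}(P)$. Apply the same rules to the erased processes.

Second, a transition of $\mathrm{er}(P)$ can be performed by $P$ after run steps, and an input may receive any term with the same erasure. At each rule, first consume the outermost $\mathit{run}$s of the current process and then apply that rule.

Compose the two facts through $\mathrm{er}(S)\equiv\mathrm{er}(T)$. ∎

**Lemma 2 (Hoisting).** *If $T$ is obtained from $S$ by moving one restriction $\nu c$ to the top, where $c$ occurs nowhere outside its scope, then $S\sqsubseteq T$.*

*Proof.* Consider processes in which some restrictions are marked. Marks follow restrictions when they are copied or extruded. For a fresh $c$, let $h(S)$ delete the marked restrictions and rename all marked names to $c$.

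Apply $h$ throughout the derivation of a transition. Instances of Guard and Extr on marked names disappear. Every other rule instance remains valid, since its side conditions concern unmarked bound names, whose occurrences are unchanged.

Thus $h$ preserves run steps, reactions and barbs. It also commutes with unmarked parallel components and restrictions. So the pairs $(S,\nu c.h(S))$ form a strict relation. Now mark just the given restriction. ∎

### Closures and contexts

**Lemma 3 (Closure).** *Let $\circ\in\{\star,\bullet\}$.*

1. *$\mathcal Y\subseteq\mathcal Y^\star\subseteq\mathcal Y^\bullet$ and $(\mathcal Y^\circ)^\circ=\mathcal Y^\circ$.*
2. *$\mathcal Y^\circ$ is closed under adding fresh names, and $\mathcal Y^\star$ is closed under spawning.*
3. *A move of a state of $\mathcal Y^\circ$, other than an input when $\circ=\bullet$, comes from a move of its basic state. If the latter is answered in $\mathcal Y^\circ$, or in $\mathcal Y^\bullet$, so is the former.*

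*Proof.* (1) Contexts compose, and so do quoted contexts. The free names of an outer context and its fillings avoid the inner $\tilde c$ on the left and the inner $\tilde d$ on the right. These restrictions can therefore be moved outwards.

(2) To add a fresh $n$, swap it with an unused name in the witnesses of membership. This leaves the state unchanged. Then apply clause 3 of Definition 2.

A pair to be spawned either belongs to $\mathcal E'$ or is an instance of a quoted context. In the first case use clause 2 and (1). In the second, add it to $C$ inside its location.

(3) The label avoids $\tilde c$, so the transition is obtained by Guard. For inputs, note that $(\mathcal E;r)^\star\subseteq(\mathcal E';r')^\star$ and that $N$ avoids $\tilde d$. The answer passes through $\nu\tilde d$, except that names of $\tilde d$ free in an output term are extruded. These names avoid $\mathit{fn}(r,\mathcal E.2)$, as required. Conclude by (1). ∎

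We give contexts transitions by treating holes as inert constants, a familiar device (cf. [3]). Since filling captures nothing, these transitions persist under every filling. A transition of $P\mid C[\tilde A]$ has one or two *actors*, each of which is $P$, $C$, or an occurrence of a hole.

**Lemma 4 (Context lemma).** *Consider a move of a basic state $(r,\mathcal E,P\mid C[\tilde A],Q\mid C[\tilde B])$ in which no hole acts. If $C$ sends to $P$, assume that $C$ is quoted. Then the move is answered in $\mathcal Y^\bullet$. It is answered in $\mathcal Y^\star$ if it is visible and $C$ is quoted.*

*Consequently, for states of $\mathcal Y^\star$, visible moves are answered in $\mathcal Y^\star$ and $\tau$ moves in $\mathcal Y^\bullet$.*

*Proof.* Each case ends by Lemma 3(1).

*Only $P$ acts.* Take the answer of $Q$ and put the context beside it.

*Only $C$ acts.* The right side performs the same transition of $C$. For an input, $C$ receives the quoted context that generates $(M,N)$. A visible transition of a quoted context has a quoted residual and transmits a quoted term.

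*$P$ sends to $C$.* We have $P\xrightarrow{\nu\tilde b.\bar a\langle\ulcorner A_0\urcorner\rangle}P'$ with $\tilde b$ fresh, and $C\xrightarrow{a(\ulcorner\square_0\urcorner)}C'$ for a new hole. Thus $a\in r$. Let $Q$ answer with $\nu\tilde d.\bar a\langle\ulcorner B_0\urcorner\rangle$, reaching $Q'$. The two sides reach $\nu\tilde b.(P'\mid C'[A_0,\tilde A])$ and $\nu\tilde d.(Q'\mid C'[B_0,\tilde B])$.

*$C$ sends to $P$.* We have $C\xrightarrow{\nu\tilde b.\bar a\langle K\rangle}C'$ with $K$ quoted and $\tilde b$ fresh. Add $\tilde b$ to $r$. The input of $K[\tilde A]$ by $P$ is answered by an input of $K[\tilde B]$ by $Q$. The two sides reach $\nu\tilde b.(P'\mid C'[\tilde A])$ and $\nu\tilde b.(Q'\mid C'[\tilde B])$.

The consequence follows from Lemma 3(3), since the holes of a quoted context cannot act. ∎

### Holes that act

A *frame* is a context in which each hole occurs once, below parallel compositions, locations and restrictions only.

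Suppose holes act in a transition of a basic state. Unfold the replications of $C$ that the derivation unfolds, and give each acting occurrence its own index. Filling all other holes on the left and on the right gives frames $F$ and $G$. The two processes are then $P\mid F[\tilde A]$ and $Q\mid G[\tilde B]$, where $\tilde A,\tilde B$ now list only the contents of the acting holes. A residual $C'$ gives $F'$ and $G'$ in the same way.

**Lemma 5 (Frame lemma).** *Let $(Q;\tilde B)$ be a team and $G$ a frame, with bound names chosen fresh.*

1. *The transitions of $Q\mid G[\tilde B]$ in which $G$ does not act are exactly the transitions $Q\mid G[\tilde B]\xrightarrow\beta Q'\mid G[\tilde B']$ with $(Q;\tilde B)\xrightarrow\beta(Q';\tilde B')$.*
2. *Suppose $G$ moves to $G'$ without passivating a hole, and the team moves to $(Q';\tilde B')$ by the complementary action. Let $\tilde b$ be the extruded names. The resulting reaction leads to $\nu\tilde b.(Q'\mid G'[\tilde B'])$, unless $G$ sends to some $B_i$. In that case it leads to $Q\mid G''[\tilde B']$, where $G''$ is $G'$ with the restrictions $\nu\tilde b$ reinserted at positions that do not depend on the team.*

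*Proof.* Par, Transp and Guard propagate the actions of the members unchanged, so only the position of extruded restrictions needs attention. The $B_i$ extrude nothing.

If $Q$ takes part in a reaction, the restrictions end at the top. When its partner is some $B_i$, they can be pushed back onto the residual of $Q$, because $B_i$ discards the message.

If $G$ sends to $B_i$, restrictions below the parallel composition where the two actors meet move up to that composition. Those above it stay in place. ∎

**Lemma 6 (Team lemma).** *Let $(r,\mathcal E,P,Q)\in\mathcal Y$ and $\tilde A\mathrel{\mathcal E}\tilde B$. Suppose $(P;\tilde A)\xrightarrow\alpha(P';\tilde A')$, where $\alpha$ is the label of a move. Then, with $\beta$ and $\mathcal E^+$ as in the table,*

$$(Q;\tilde B)\overset\beta\Longrightarrow(Q';\tilde B')\qquad\text{and}\qquad(r,\mathcal E^++(\tilde A',\tilde B'),P',Q')\in\mathcal Y^\bullet.$$

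*Proof.* Take distinct fresh names $l_1,\dots,l_k$ and let $L=l_1[\square_1]\mid\dots\mid l_k[\square_k]$. By Lemma 3(2),

$$(r\cup\tilde l,\ \mathcal E,\ P\mid L[\tilde A],\ Q\mid L[\tilde B])\in\mathcal Y^\star.$$

Let the left side play $\alpha$ and then passivate $l_1,\dots,l_k$, ending in $P'$.

It suffices to answer these $k+1$ moves successively in $\mathcal Y^\bullet$. Indeed, the names $\tilde l$ occur nowhere else on the right, so nothing there can receive on them. Thus $L$ acts only in the $k$ visible outputs on $\tilde l$, which are passivations and emit terms $\ulcorner B_i'\urcorner$. By Lemma 5(1), every other step is a step of the team. The final state, with $\tilde l$ dropped from the known names, is the required one.

*If $\alpha$ is visible*, Lemma 4 answers all $k+1$ moves in $\mathcal Y^\star$. This proves the lemma for visible $\alpha$.

It follows that *every output move of a state of $\mathcal Y^\bullet$ is answered in $\mathcal Y^\bullet$*. To see this, pass to the basic state by Lemma 3(3). If no hole acts, use Lemma 4. Otherwise one hole acts alone. Apply the visible case to it, replay the answer in $G$ by Lemma 5(1), and conclude by Lemma 3(1).

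*If $\alpha=\tau$*, Lemma 4 answers the first move in $\mathcal Y^\bullet$, and the preceding paragraph answers the $k$ passivations. ∎

From now on, $\lhd$ denotes $\simeq$ if $\mathcal Y$ is local, and $\sqsubseteq$ otherwise. In both cases it is a strict preorder containing $\simeq$.

**Lemma 7 (Reaction lemma).** *Let $(r,\mathcal E,S,T)\in\mathcal Y^\bullet$ and $S\to S'$. Then $T\Rightarrow T'$ with $S'\lhd S''$, $T'\simeq T''$ and $(r,\mathcal E,S'',T'')\in\mathcal Y^\bullet$. For a run step, one can take $S''=S'$ and $T''=T'$.*

*Proof.* Restriction preserves $\lhd$ and $\simeq$, so by Lemma 3(1) we may assume the state basic. All memberships in $\mathcal Y^\bullet$ below also use Lemma 3(1). The first three cases give exact answers and include all run steps.

*No hole acts, and $C$ does not send to $P$.* Use Lemma 4.

*Some hole acts, and $C$ does not.* The step is a $\tau$ of $(P;\tilde A)$. Lemmas 6 and 5(1) give $T\Rightarrow Q'\mid G[\tilde B']$, which is related to $S'=P'\mid F[\tilde A']$.

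*A hole sends to $C$.* Its output is free. Its channel is in $r$, since $C$ uses that name and does not bind it. Lemma 6 gives an answer $\nu\tilde d.\bar a\langle N\rangle$ of the team. Let $C$ receive into a new hole, as in Lemma 4. Lemma 5 gives $T\Rightarrow\nu\tilde d.(Q'\mid G'[B'])$, which is related to $S'=P\mid F'[A']$.

*$C$ sends to $P$ or to a hole.* Replace every non-acting hole $\square$ by $\mathit{run}(\ulcorner\square\urcorner)$. The reaction persists, and $S$, $S'$ and $T$ change only within $\simeq$. By Lemma 1 it suffices to treat the modified state. If the receiver is $P$, the context is now quoted and Lemma 4 applies.

Otherwise $C\xrightarrow{\nu\tilde b.\bar a\langle K\rangle}C'$ with $K$ quoted and $\tilde b$ fresh, and the receiver makes a step $A\xrightarrow aA'$. By Lemma 5(2), $S'=P\mid F''[A']$. Add $\tilde b$ to $r$, and let $N$ be the right-hand instance of $K$. Lemma 6 gives

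$$(Q;B)\overset{a(N)}\Longrightarrow(Q';B')\qquad\text{with}\qquad(r\cup\tilde b,\mathcal E+(A',B'),P,Q')\in\mathcal Y^\bullet.$$

If $\mathcal Y$ is local, use instead the transition supplied by Definition 3. There are two possibilities.

- *The second member performs the input.* Then $T\Rightarrow Q'\mid G''[B']$ by Lemma 5. The frames $F''$ and $G''$ come from one context, so this process is related to $S'$. For local $\mathcal Y$, this is the only possibility.
- *The first member performs the input.* Then $T\Rightarrow\nu\tilde b.(Q'\mid G'[B'])$ by Lemma 5. This is related to $S''=\nu\tilde b.(P\mid F'[A'])$, and $S'\sqsubseteq S''$ by Lemma 2, applied to each name of $\tilde b$. ∎

### Soundness

**Theorem 1.** *Let $P\mathrel{\mathcal Y^-_{\emptyset;\mathit{fn}(P,Q)}}Q$ for a simple environmental bisimulation up to context $\mathcal Y$. Then:*

1. *$P\lesssim Q$ and $Q\lesssim P$;*
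2. *if $\mathcal Y$ is local, $P\approx Q$.*

*Proof.* Put $S\mathrel{\mathcal R}T$ when $S\lhd S_0$ and $T\simeq T_0$ for some $(r,\emptyset,S_0,T_0)\in\mathcal Y^\bullet$ with $r\supseteq\mathit{fn}(S_0,T_0)$. Then $P\mathrel{\mathcal R}Q$. We check Definition 1.

*Reductions.* If $S\to S'$ is a run step, then $S'\simeq S$, so $S'\mathrel{\mathcal R}T$. If it is a reaction, strictness gives $S_0\rightarrowtail S_0'$ with $S'\lhd S_0'$. Lemma 7 answers the run steps exactly, and the final reaction up to $\lhd$ and $\simeq$. Lemma 1 transfers the answer from $T_0$ to $T$. No free name is created along the way.

*Barbs.* If $S{\downarrow_\mu}$, then $S_0$ shows $\mu$ after run steps, which Lemma 7 answers exactly. So we may assume $S_0{\downarrow_\mu}$. The channel is in $r$, hence is not among the outer restrictions on either side.

In the basic state, the barb comes from the process related by $\mathcal Y$, from the context, or from a hole. It is matched by Definition 2, by the same context, or by Lemmas 6 and 5(1), respectively. For an input barb, use the pair $(\ulcorner0\urcorner,\ulcorner0\urcorner)$. Hence $T_0{\Downarrow_\mu}$, and $T{\Downarrow_\mu}$ by Lemma 1.

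*Parallel composition.* Add the missing free names of $R$ to $r$ by Lemma 3(2). Then $R$ is a context without holes, and Lemma 3(1) applies.

Thus $P\lesssim Q$. Exchanging left and right in $\mathcal Y$ gives $Q\lesssim P$. If $\mathcal Y$ is local, then $\lhd$ is $\simeq$, and the exchange turns $\mathcal R$ into $\mathcal R^{-1}$. So $\mathcal R\cup\mathcal R^{-1}$ is a symmetric barbed simulation. ∎

**Corollary 1.** *The Claim holds whenever the environments of $\mathcal Y$ contain neither restrictions nor input prefixes.*

*Proof.* Such a $\mathcal Y$ is simple, and locality is vacuous. ∎

## 4 Examples

**Example 1 (The Claim is false).** *Let $P=\bar a\langle\ulcorner e\urcorner\rangle.!e$ and $Q=\bar a\langle\ulcorner0\urcorner\rangle.!e$. These processes satisfy the hypothesis of the Claim, but $P\not\approx Q$.*

*Proof.* Take $\mathcal E=\{(\ulcorner e\urcorner,\ulcorner0\urcorner),(\ulcorner0\urcorner,\ulcorner0\urcorner)\}$, which is simple. For every finite $r\supseteq\{a,e\}$, let $\mathcal Y$ contain $(r,\emptyset,P,Q)$ and all states

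$$\Big(r,\ \mathcal E,\ {!e}\mid\prod_{i=1}^n l_i[A_i],\ {!e}\mid\prod_{i=1}^n l_i[0]\Big)\qquad(n\ge0,\ l_i\in r,\ A_i\in\{e,0\}).$$

The clauses for spawning and fresh names hold by construction. The only transitions of $P$ and $Q$ are their outputs, which answer each other and lead to the case $n=0$, up to enlarging the environment.

In the other states, either side has three kinds of transition.

- An input on $e$ is answered by $!e$.
- A passivation of the $i$th location is answered by passivating the $i$th location. The emitted pair is in $\mathcal E$.
- A reaction passivates a location with $l_i=e$. It is answered by letting $!e$ receive the corresponding location.

The results are structurally congruent to states of $\mathcal Y$. The emitted pairs belong to $\mathcal E$ literally, so this check does not rely on our identification of congruent terms. Thus the hypothesis of the Claim holds.

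Now take new names $b,c,k$ and define

$$U=c[c.\bar k],\qquad R=a(Z).b\big[\mathit{run}(Z)\mid\nu c.\bar e\langle\ulcorner\bar c\urcorner\rangle.U\big],\qquad D=b(X).(\mathit{run}(X)\mid\mathit{run}(X)).$$

The process $\nu c.U$ has no transition, since both actions of $U$ are on $c$. In contrast, $U\mid U\to c[\bar k]$, because one copy receives the passivation of the other.

On the left, let $R$ receive $\ulcorner e\urcorner$ and run it, and let this $e$ take the message *inside* $b$:

$$P\mid R\ \Rightarrow\ S={!e}\mid b[\nu c.U].$$

The only reductions of $S\mid D$ are the passivation of $b$ and two run steps, ending in ${!e}\mid\nu c.U\mid\nu c.U$. So $S\mid D$ never shows the barb $\bar k$.

On the right, the only reduction of $Q\mid R$ leads to

$${!e}\mid b\big[\mathit{run}(\ulcorner0\urcorner)\mid\nu c.\bar e\langle\ulcorner\bar c\urcorner\rangle.U\big].$$

Exactly two further steps are possible, in either order: the run step, and a reaction with $!e$. That reaction extrudes $c$ from $b$. Hence *every* $T$ with $Q\mid R\Rightarrow T$ satisfies $T\Rightarrow\nu c.({!e}\mid b[U])$. Therefore

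$$T\mid D\ \Rightarrow\ \nu c.({!e}\mid U\mid U)\ \to\ \nu c.({!e}\mid c[\bar k]),$$

which shows the barb $\bar k$.

If $P\approx Q$, then $P\mid R\approx Q\mid R$, so $S\approx T$ for some such $T$. Then $S\mid D\approx T\mid D$, although only the latter can reach $\bar k$. This is a contradiction. ∎

**Example 2.** *${!a[e]}\not\approx{!\bar a}\mid{!e}$, contrary to [5, Example 2].*

*Proof.* Use the same $R$ and $D$. The left side gives $R$ the term $\ulcorner e\urcorner$ and reaches ${!a[e]}\mid b[\nu c.U]$. In parallel with $D$, this never shows $\bar k$. The right side can only give $R$ the term $\ulcorner0\urcorner$. So each of its reducts with $R$ can reach $\nu c.({!\bar a}\mid{!e}\mid b[U])$, which with $D$ leads to $\bar k$. Conclude as before. ∎

**Example 3.** *${!a[e\mid\bar e]}\approx{!a[e]}\mid{!a[\bar e]}$.* This is the introductory example of [5]. The relation given there is not local, but it can be refined.

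*Proof.* Let $\mathcal E$ consist of the quoted pairs from $\{e,\ e\mid\bar e\}\times\{e\}$ and $\{0,\bar e\}\times\{0,\bar e\}$. For $r\supseteq\{a,e\}\cup\tilde l$ and $\tilde A\mathrel{\mathcal E}\tilde B$, relate

$${!a[e\mid\bar e]}\mid\prod_i l_i[A_i]\qquad\text{and}\qquad{!a[e]}\mid{!a[\bar e]}\mid\prod_i l_i[B_i]\mid a[0]\mid\dots\mid a[0],$$

with any number of additional copies of $a[0]$. Call $l_i[A_i]$ and $l_i[B_i]$ partners.

We may assume that each acting component has a partner. New copies of $a[e\mid\bar e]$ and $a[e]$ are paired with each other. If a new $a[\bar e]$ or an unpaired $a[0]$ acts on the right, the left begins its answer by reducing a new copy to $a[0]$.

Passivations and inputs are answered by the partner. An output prefix $\bar e$ is answered by a new copy on the other side. This leaves either an additional $a[0]$ on the right, or an $a[e]$ on the left, which we pair with a new $a[e]$. A reaction is answered by letting the answers to its two halves react. Partners remain related by $\mathcal E$ throughout, and spawning and fresh names preserve the form of the states.

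The relation is simple. It is local because $A_i$ has an input exactly when $B_i$ does, and their residuals are related by $\mathcal E$. Theorem 1(2) applies. ∎

## 5 Discussion and future work

Example 1 shows that mutual similarity cannot be raised to $\approx$ in Theorem 1(1), and that locality cannot be dropped from Theorem 1(2). The discrepancy lies in one case of Lemma 7, where a restriction leaves a location on one side only. Merging private names removes no behaviour, which is why similarity survives.

The relations offered for Examples 1, 4 and 5 of [5] have empty environments, so Corollary 1 supplies the soundness result they need. We neither prove nor refute the congruence corollary of [5]. We also leave open whether some variant of locality is complete for $\approx$, and how to treat environments that are not simple.
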